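\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\title{The optimal exponent for approximate Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\maketitle

\begin{abstract}
A square matrix with entries in $\{\pm1\}$ has condition number $1$ exactly when it is a Hadamard matrix. We prove that in every order $n$, some such matrix has condition number at most $1+n^{-1/2+o(1)}$. Conversely, the condition number is at least $1+(\sqrt3-o(1))/\sqrt n$ for odd $n$, and at least $1+(\sqrt2-o(1))/\sqrt n$ for $n\equiv2\pmod4$. The optimal exponent is therefore $1/2$, which solves a problem of Alexeev, Jasper and Mixon. The proof is unconditional.
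\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 15B34; Secondary 05B20, 15A12.

\section{Introduction}

A \textit{sign matrix} has all of its entries in $\{\pm1\}$, and a square sign matrix with orthogonal rows is a \textit{Hadamard matrix}. The order of a Hadamard matrix is $1$, $2$ or a multiple of $4$, and the Hadamard conjecture predicts that all of these orders occur. In the remaining orders, one can only ask how close to orthogonal a sign matrix can be. This paper answers that question up to a subpolynomial factor.

The \textit{condition number} $\kappa(A)$ is the largest singular value of $A$ divided by the smallest. Put
\[
\kappa(n):=\min\big\{\kappa(A):A\in\{\pm1\}^{n\times n}\big\}.
\]
Dong and Rudelson~\cite{DR} proved that $\kappa(n)$ is bounded, and Steinerberger~\cite{St} did the same with circulant matrices. Alexeev, Jasper and Mixon~\cite{AJM} then showed that
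\[
1+\frac{c\log n}{n}\leq\kappa(n)\leq1+n^{-17/92+o(1)},
\]
where the lower bound is for large $n\not\equiv0\bmod4$. (The ultraflat Littlewood polynomials of~\cite{OAI} give another proof that $\kappa(n)\to1$.) The upper bound comes from randomly rounding an orthogonal matrix made from a Hadamard matrix of nearby order. Gaps between Hadamard orders are now known to be $n^{o(1)}$ by work of Kolpakov~\cite{Ko}, and this raises the exponent from $17/92$ to $1/4$. As noted in~\cite{AJM}, the method goes no further even if the Hadamard conjecture is true. The first open problem in~\cite{AJM} asks for the correct exponent. We show that it is $1/2$.

\begin{theorem}
\label{thm.main}
As $n\to\infty$, we have $\kappa(n)\leq1+n^{-1/2+o(1)}$. Along $n\not\equiv0\bmod4$,
\[
\kappa(n)=1+n^{-1/2+o(1)}.
\]
\end{theorem}

Section~\ref{sec.upper} derives the upper bound from three lemmas, which are proved in Sections~\ref{sec.bands}, \ref{sec.odd} and~\ref{sec.notch}. Section~\ref{sec.lower} gives the much shorter proof of the lower bound, and Section~\ref{sec.discussion} poses two problems.

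\section{Upper bound}
\label{sec.upper}

We prove the upper bound in the following form.

\begin{theorem}
\label{thm.upper}
For every $\eta>0$ and every sufficiently large $n$, there is an $n\times n$ sign matrix whose singular values all lie within $n^\eta$ of $\sqrt n$.
\end{theorem}

Fix a small $\epsilon>0$, and let $n$ be large in terms of $\epsilon$. We write $O^*(x)$ for a quantity of absolute value at most $n^{C\epsilon}x$, where $C$ is an absolute constant. It suffices to obtain singular values $\sqrt n+O^*(1)$. A \textit{sparse change} to a matrix alters $O^*(1)$ entries in each row and each column, each by $O^*(1)$. Such a change moves the singular values by $O^*(1)$. We write $H_m$ for the Sylvester Hadamard matrix of order $m$, and $d=n^{o(1)}$ for a power of two that is fixed in Section~\ref{sec.bands}.

The plan is to cut the $n\times n$ square into regions, and to fill them with matrices that act on mutually orthogonal subspaces. Let $\mu$ be a power of $4$, and let $h_1,\ldots,h_\mu$ be the rows of $H_\mu$. We split the index set into $\mu w$ \textit{ordinary cells}, some \textit{extra cells} $\infty_0,\ldots,\infty_y$, and $\sigma$ \textit{singletons}. Every cell has $\mu$ elements, and
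\begin{equation}
\label{eq.parameters}
n=\mu^2w+\mu(1+y)+\sigma,\qquad \mu,y,\sigma=O^*(1).
\end{equation}
The \textit{slots} at a cell $x$ are the $\mu$ vectors $e_x\otimes h_i$, and the slot of a singleton is its standard basis vector. The slots form an orthogonal basis of $\R^n$.

A \textit{piece} is an $n\times n$ matrix whose nonzero singular values are $\sqrt n+O^*(1)$, and whose column space and row space are each spanned by slots. We call these the \textit{row slots} and \textit{column slots} that it uses, respectively. A piece \textit{covers} a set of positions if, after a sparse change, it is $\pm1$ on that set and $0$ elsewhere. Thus we need $O^*(1)$ pieces that together cover every position once, use every row slot once, and use every column slot once. Our slot counts apply to row slots and column slots alike.

Most pieces come from a form of Craigen's weaving~\cite{CrW}, with rank-one blocks as in Kharaghani~\cite{Kh}. Let $F$ be a square $\{0,\pm1\}$-matrix with $FF^\top=w'I$ and $w'=w+O^*(\sqrt n)$. Assign distinct slots $u_a$ at cells to its rows, and distinct slots $v_b$ at cells to its columns. Then
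\begin{equation}
\label{eq.weave}
\sum_{a,b}F_{ab}\,u_av_b^\top
\end{equation}
is a piece, since its nonzero singular values equal $\mu\sqrt{w'}$. Each nonzero entry of $F$ contributes a sign block at one pair of cells, whichever slots at those cells are chosen.

A \textit{band} of length $\ell$ and width $w'$ consists of the pairs $(x_a,x'_{a+b})$ with $a\in\Z_\ell$ and $0\leq b<w'$. Here $(x_a)$ and $(x'_a)$ are cyclic sequences of ordinary cells. Cells may repeat, but the pairs must be distinct. A \textit{row strip} of the band is the product of an extra cell with $w'$ consecutive cells $x'_a$, and column strips are defined in the same way. Note that a band can be cut into narrower bands of the same length.

\begin{lemma}[bands]
\label{lem.band}
Take a band of length $\ell\leq n/2$ and width $w+O^*(\sqrt n)$, along with $\rho$ row strips and $\rho$ column strips, all disjoint. If $\rho=O^*(1)$ and $d\mid\ell+\rho$, then some piece covers the band and the strips. It uses one row slot for each term $x_a$ and one for each row strip, and likewise for columns. The slots at these cells can be chosen freely.
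\end{lemma}

Bands alone cannot reach every order, for two reasons. First, these pieces have rank divisible by $d$. The next lemma supplies a piece of rank $1\bmod d$.

\begin{lemma}[odd squares]
\label{lem.odd}
Suppose $\mu\geq n^\epsilon$. There are integers $j\geq5$ and $w_1$ with
\[
j=n^{o(1)},\qquad w_1=w+O^*(\sqrt n),\qquad j\equiv w_1\equiv1\bmod d,
\]
and a set of $j$ rows of $H_\mu$, such that any $jw_1\times jw_1$ square of cells is covered by a piece that uses exactly the corresponding $j$ slots at each of its cells.
\end{lemma}

Second, cells have even size, so odd orders require singletons. The row of a singleton is a sign vector that the other rows must nearly annihilate. The third lemma makes room for such rows while covering only $7/16$ of the square.

\begin{lemma}[singletons]
\label{lem.singletons}
The parameters in \eqref{eq.parameters} can be chosen with $\mu\geq n^\epsilon$ and $256d\mid w$ so that the following holds. The ordinary cells split into $16$ equal classes $X^\gamma$, $\gamma\in\Z_4^2$, and there is a set $X_0$ containing $\nu w/16$ cells of each class, for some integer $0\leq\nu\leq\mu/2$. For any set $E$ of $7\mu/16$ rows of $H_\mu$, some piece covers
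\begin{itemize}
\item the squares $X^\gamma\times X^{\gamma'}$ for which $\gamma$ and $\gamma'$ agree in some coordinate,
\item the sets $\infty_0\times X_0$ and $X_0\times\infty_0$, and
\item the rows and columns of the singletons.
\end{itemize}
It uses the slots given by $E$ at every ordinary cell, $\nu$ slots at $\infty_0$, and all singletons.
\end{lemma}

We postpone the three proofs and first assemble the matrix.

\begin{proof}[Proof of Theorem~\ref{thm.upper}]
Start with the piece from Lemma~\ref{lem.singletons}, choosing $E$ to avoid the $j$ rows in Lemma~\ref{lem.odd}. Positions whose row and column both lie outside the ordinary cells can be filled by a sparse change, so we ignore them.

Let $S\times T$ be a $kw\times kw$ square of ordinary cells. To \textit{finish} it with some extra cells means to cover $S\times T$, and also $\infty_i\times T$ and $S\times\infty_i$ for each of those extra cells, using $k$ slots at every cell involved.

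\medskip\noindent\textit{Step 1: squares with $d\mid k$.}
Cut the square into $k$ bands of width $w$ and length $kw$. Give the first band $k$ row strips and $k$ column strips for each desired extra cell, tiling $T$ and $S$. Then Lemma~\ref{lem.band} finishes the square. In this way, we finish the $16$ squares $X^\gamma\times X^{\gamma+(1,1)}$ with $\infty_1,\ldots,\infty_y$. This completes the rows and columns of these extra cells and uses all of their slots.

\medskip\noindent\textit{Step 2: squares with $k=\lambda:=4j-3$.}
We show how to finish such a square with $\infty_0$. Put $L=\lambda w$ and $W=jw_1$, so that $3W<L$, and identify $S$ and $T$ with $\Z_L$. Define
\begin{gather*}
I_i=[iW,(i+1)W),\qquad B_i=\{(x,x'):x'-x\in I_i\},\\
T_{ii'}=\{(iW+a,\,i'W+b):0\leq b<a<W\}.
\end{gather*}
The square is the union of $B_{-1}$, $B_0$, $B_1$ and a fourth band of width $L-3W$. We now trade the triangles $T_{11}\subseteq B_{-1}$ and $T_{02}\subseteq B_1$ for the triangles $T_{01},T_{12}\subseteq B_0$.

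After the trade, $B_0$ has become the square $I_1\times I_1$ together with a band of width $W$ on the shorter cycle $\Z_L\setminus I_1$. The set $B_1\cup B_{-1}$ has become a single band of width $W$ and length $2L$. Its rows go once around $\Z_L$ starting from $W$, and then once around starting from $2W$. Its columns go once around starting from $2W$, and then once around starting from $W$.

Cover $I_1\times I_1$ by Lemma~\ref{lem.odd}, and apply Lemma~\ref{lem.band} to the rest as follows.
\begin{itemize}
\item Cut the short band into $j$ bands of width $w_1$. Their length is $L-W\equiv-1\bmod d$, so each takes one row strip and one column strip. Choose these strips to tile $I_2$.
\item Cut the band of length $2L$ into $j$ bands of width $w_1$, without strips.
\item Cut the fourth band into $j-3$ bands of widths $w+O^*(\sqrt n)$, one of which has width $\lfloor(L-W)/(\lambda-j)\rfloor$. Since $d\mid\lambda-j$, that one can take $\lambda-j$ strips of each kind. Choose them to tile all but fewer than $\lambda$ points of $\Z_L\setminus I_2$.
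\end{itemize}
This uses $\lambda$ slots at $\infty_0$, and $j+2j+(j-3)=\lambda$ slots at each cell of the square.

\medskip\noindent\textit{Step 3: the cell $\infty_0$.}
Order $\Z_4^2$ as $\gamma_1,\ldots,\gamma_{16}$, with consecutive differences in $\{\pm(1,0),\pm(0,1)\}$. List the $(\mu-\nu)w$ ordinary cells outside $X_0$ class by class, in the order $\gamma_i$ for rows and in the order $\gamma_i+(2,2)$ for columns. Since $\lambda\equiv1\bmod d$ and $\lambda d=n^{o(1)}$, we can cut both lists at the same places into runs of lengths $\lambda w$ and $dw$. Corresponding runs form a square. A run meets at most two classes, so the class differences in these squares are among $(2,2)$, $(2\pm1,2)$ and $(2,2\pm1)$. Hence the squares are still uncovered, and we finish all of them with $\infty_0$ by Steps~1 and~2. This uses the remaining $\mu-\nu$ slots at $\infty_0$ and completes its rows and columns.

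\medskip\noindent\textit{Step 4: the remainder.}
On each side, split the ordinary cells into $16\mu$ \textit{atoms} of $w/16$ cells, compatibly with the classes, the runs and $X_0$. If the cells of an atom have $k$ unused slots each, then this atom lies in exactly $16k$ uncovered pairs of atoms. Make $k$ copies of the atom, and give $16$ of these pairs to each copy. The result is a $16$-regular bipartite graph on the copies of row atoms and column atoms.

At each vertex, label the incident edges with the $16$ rows of $H_{16}$. Let $H'$ be a Hadamard matrix of order $w/256$, which exists by Section~\ref{sec.bands}. For an edge with labels $g$ and $g'$ at its two ends, put the block $gg'^\top\otimes H'$ in the corresponding position. This gives a square $\{0,\pm1\}$-matrix $F$ with $FF^\top=wI$. By \eqref{eq.weave}, it yields a piece that covers all remaining positions and uses all remaining slots.
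\end{proof}

\section{Arrays and bands}
\label{sec.bands}

The tools in this section are versions of Craigen's method of signed groups~\cite{CrS}.

An \textit{array} of size $m$ over an abelian group $G$ is a finitely supported function $U\colon G\to\R^{m\times m}$, or equivalently, an $m\times m$ matrix of functions on $G$. We multiply functions by convolution, and we put $U^*(g)=U(-g)^\top$ and $\hat U(\psi)=\sum_gU(g)\psi(g)$. The array has \textit{power} $\rho$ if
\[
\hat U(\psi)\hat U(\psi)^*=\rho(\psi)I\quad\text{for every character $\psi$.}
\]
For finite $G$, we identify $U$ with the block matrix $(U(g-g'))_{g,g'}$, whose singular values are then $\sqrt{\rho(\psi)}$. Tensor products multiply powers. In particular, tensoring with an identity matrix increases the size and preserves the power.

\begin{lemma}
\label{lem.doubling}
Let $U_1,\ldots,U_k$ be arrays of size $m$ and powers $\rho_1,\ldots,\rho_k$, such that each $U_i$ commutes with each $U_{i'}$ and $U_{i'}^*$. Then there is an array of size $2^{k-1}m$ and power $\sum_i\rho_i$, made of blocks $0$, $\pm U_i$ and $\pm U_i^*$ in a pattern that depends only on $k$. Each index $i$ occurs once in each block row and block column.
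\end{lemma}

\begin{proof}
If $V$ is the array for $U_1,\ldots,U_{k-1}$, take $\left[\begin{smallmatrix}V&I\otimes U_k\\-I\otimes U_k^*&V^*\end{smallmatrix}\right]$.
\end{proof}

The hypothesis always holds for functions. It also holds for arbitrary arrays of sizes $m_i$ after they are placed in different tensor factors. We call this \textit{adding} the arrays; the result has size $2^{k-1}\prod_im_i$.

A \textit{Golay pair} on a set $T$ is a pair of sign functions on $T$ whose powers sum to $2|T|$. Such pairs exist on intervals of length $2^a10^b$~\cite{Tu}, and by the Rudin--Shapiro recursion on boxes whose side lengths are powers of two. The ratios of consecutive numbers $2^a10^b$ tend to $1$, so the greedy algorithm writes every $\omega\leq n$ as a sum of $o(\log n)$ of them. (This observation appears in Young~\cite{Yo}, who refers to Mark~\cite{Ma}.) By Lemma~\ref{lem.doubling}, there is an array $\Gamma_\omega$ over $\Z$ of size $n^{o(1)}$ and power $2\omega$, whose nonzero entries are sign functions on intervals of length at most $\omega$.

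A \textit{signing} of a set is an array whose size is a power of two, and whose values are signed permutation matrices on that set and zero elsewhere. We say that $\Omega\subseteq G$ \textit{admits} $\rho$ if $\Omega\times\Z_2^k$ has a signing of size $n^{o(1)}$ and power $2^k\rho$, for some $k=O(1)$. We call $\Omega$ \textit{flat} if it admits the constant $|\Omega|$.

\begin{lemma}
\label{lem.rules}
Suppose $\Omega$ admits $\rho$ and $\Omega'$ admits $\rho'$.
\begin{itemize}
\item[(i)] Arithmetic progressions of at most $n$ distinct terms are flat, and so are the groups $\Z_2^m$.
\item[(ii)] If the sum $\Omega+\Omega'$ is direct, then it admits $\rho\rho'$.
\item[(iii)] If $\Omega$ and $\Omega'$ are disjoint and symmetric about a common point, then $\Omega\cup\Omega'$ admits $\rho+\rho'$.
\item[(iv)] For every power of two $\delta$ above a threshold $n^{o(1)}$, some array of size $\delta$ and power $\delta\rho$ takes sign matrix values on $\Omega$ and vanishes elsewhere.
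\end{itemize}
\end{lemma}

\begin{proof}
The function $(1,1,1,-1)$ on $\Z_2^2$ has constant power, and so does the signing $I_2,\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ of $\Z_2$. Their tensor products handle $\Z_2^m$, and they also let us increase $k$.

For a progression, it suffices to treat $\{1-\ell,3-\ell,\ldots,\ell-1\}\subseteq\Z$. Split its positive part into $o(\log n)$ progressions $T$ that carry Golay pairs $f,g$. Place $f+g^*$ on $(T\cup-T)\times\{0\}$ and $f-g^*$ on $(T\cup-T)\times\{1\}$. If $\ell$ is odd, include the indicators of the two points of $\{0\}\times\Z_2$. These functions have disjoint symmetric supports and total power $2\ell$, so Lemma~\ref{lem.doubling} produces a signing. This proves~(i).

For (ii), take the tensor product, with separate copies of $\Z_2^k$. For (iii), translate the center to $0$, use the same $k$, and add the two signings. For (iv), multiply a signing of size $m$ by $H_m$ and regard it as an array of size $2^km$ over $G$.
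\end{proof}

Every set below is obtained by a bounded number of these operations. We fix a power of two $d=n^{o(1)}$, with $d\geq8$, that is at least twice the threshold in (iv) for all of them.

Suppose $d\mid\ell$ and $d\leq w'\leq\ell\leq n$. Applying (iv) to an interval of length $\lfloor w'/d\rfloor$ in $\Z_{\ell/d}$ gives an $\ell\times\ell$ matrix $F$ with entries in $\{0,\pm1\}$ and $FF^\top=d\lfloor w'/d\rfloor I$. In the natural order, its support differs from a cyclic band of width $w'$ in $O(d)$ positions per row and column. For $w'=\ell$, it is a Hadamard matrix.

\begin{proof}[Proof of Lemma~\ref{lem.band}]
Take the matrix $F$ just described, of order $\ell+\rho$. Insert $\rho$ new terms into each of the sequences $(x_a)$ and $(x'_a)$. Each new term is the extra cell of a strip, and it is inserted next to a term that the band pairs with the cells of that strip. Index $F$ by the enlarged sequences. No term has moved by more than $\rho$ places, so the piece \eqref{eq.weave} covers the band and the strips.
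\end{proof}

\section{Odd squares}
\label{sec.odd}

If an integer matrix of odd order satisfies $FF^\top=w'I$, then $w'$ is a square. Squares are spaced closely enough for our purposes, and we treat them one prime at a time.

\begin{lemma}
\label{lem.prime}
Put $\delta=2d$. For every prime $5\leq p\leq n$, there are an integer $j_p\equiv1\bmod\delta$ with $\delta<j_p<16\delta$ and a sign matrix of order $16\delta j_pp^2$ whose nonzero singular values all equal $16\delta p$. Its row and column spaces are both $\R^{j_pp^2}\otimes V$, where $V$ is spanned by $j_p$ rows of $H_{16\delta}$.
\end{lemma}

\begin{proof}
Let $G=\Z_3\times\Z_K\times\F_p^2$, where the odd number $K$ is specified below. We view $G$ as a family of planes indexed by $\Z_3\times\Z_K$, with coordinates $(x,y)$ and dual coordinates $(a,b)$. Let $\chi$ be the quadratic character of $\F_p$. Define $f$ to be $\chi(y-x^2)$ on the plane $(0,0)$, the indicator of the line $x=0$ on the plane $(1,0)$, and zero elsewhere. By Gauss sums, the two parts have powers $p^21_{b\neq0}$ and $p^21_{b=0}$. Hence $f$ has constant power $p^2$.

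We will partition $(G\setminus\operatorname{supp}f)\times\Z_2$ into sets of $\delta$ \textit{units}, a unit being $2p^2$ elements. Choose $0<x_0<p$ with $6x_0\equiv-1\bmod p$. In $\Z_K\times\F_p^2$, let $S$ be the union of $\{1\}\times\{1,\ldots,x_0\}\times\F_p$ and its negative, and let $S'=(\{\pm1\}\times\F_p^2)\setminus S$. Let $\Omega_0$, $\Omega_1$ and $\Omega_2$ be the products of the following sets with $\Z_2$:
\begin{itemize}
\item[(0)] the parabola $y=x^2$ in the plane $(0,0)$, together with $\Z_3\times S$ and $\Z_3\times\{\pm2\}\times\F_p^2$;
\item[(1)] the set $x\neq0$ in the plane $(1,0)$, together with $\Z_3\times S'$;
\item[(2)] the plane $(2,0)$.
\end{itemize}
By the choice of $x_0$, each $\Omega_i$ has a whole number $k_i$ of units, and $k_0+k_1+k_2=14$. What remains consists of $K-5$ \textit{slabs} $\Z_3\times\{\pm c\}\times\F_p^2\times\{e\}$, of three units each.

Choose $m_i\in\{1,2,3\}$ with $m_i\delta\equiv k_i\bmod3$, put $m=m_0+m_1+m_2$, and define $K$ by $3K=1+m\delta$. Join $(m_i\delta-k_i)/3$ consecutive slabs to $\Omega_i$, which uses up the slabs. Cut the result into $m_i$ sets of $\delta$ units, the first of which contains $\Omega_i$. When a cut falls inside a slab, split that slab into the unit with first coordinate $i$ and the other two units. Apart from the parabola, each of the $m$ resulting sets is a disjoint union of $O(1)$ direct sums of progressions, all symmetric about the point $(i,0,\ldots,0)$. For a set not containing the parabola, Lemma~\ref{lem.rules} gives an array of size $\delta/2$ and power $\delta^2p^2$ that is a sign matrix exactly on that set.

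The parabola is not symmetric, and its indicator has the nonconstant power
\[
p-p1_{b=0}+p^21_{a=b=0}.
\]
We correct the power first. Using $\chi$ and the origin, $\F_p$ admits $p+1-p1_{b=0}$. Use this on the lines $x\neq0$, which are indexed by a flat set, and use the constant function on the line $x=0$. It follows that the plane admits
\[
(p-1)(p+1-p1_{b=0})+p^21_{b=0}=p^2-1+p1_{b=0}.
\]
Using the quadratic character of $\F_{p^2}$ and the origin, the plane also admits $p^2+1-p^21_{a=b=0}$. These three powers have constant sum. So we use the last two on the sets $\{0\}\times\{\pm2\}\times\F_p^2\times\{e\}$ for $e=0$ and $e=1$, and constant powers on the other parts.

We now have two signings whose powers have constant sum. One, $A$, is the indicator of the parabola times a sign function of constant power on some $\Z_2^{2k}$. The other, $B$, has symmetric support that is a union of lines in the $y$-direction. Let $\Pi$ be the permutation matrix of $y\mapsto-y$. Since $\Pi A^*\Pi=A$, the matrix
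\[
\begin{bmatrix}I\otimes A&B\Pi\\-\Pi B^*&I\otimes A\end{bmatrix}
\]
is conjugate to the array given by Lemma~\ref{lem.doubling}, so it is a multiple of an orthogonal matrix. Its block at $(g,g')$ is a signed permutation matrix if $g-g'$ lies in the support of $A$ or $B$, and is zero otherwise. We can therefore multiply by a Hadamard matrix as in Lemma~\ref{lem.rules}(iv).

Altogether, we obtain matrices $U_1,\ldots,U_m$ indexed by $G\times\{1,\ldots,\delta\}$, with entries in $\{0,\pm1\}$ and $U_iU_i^\top=\delta^2p^2I$. Their supports and the support of $f\otimes J_\delta$ partition all positions, where $J_\delta$ is the all-ones matrix. With distinct rows $g_0,\ldots,g_m$ of $H_{16}$, the matrix
\[
f\otimes J_\delta\otimes g_0g_0^\top+\sum_{i=1}^mU_i\otimes g_ig_i^\top
\]
has the required properties, with $j_p=3K=1+m\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.odd}]
We use the following consequence of the linear sieve~\cite{JR}. For all large $x$ and every power of two $d\geq2$, any $x$ consecutive terms of the progression $1\bmod d$ include one with no prime factor below $x^{1/3}$. Hence some integer $u=\sqrt w+O^*(1)$ with $u\equiv1\bmod d$ is a product of $r\leq1/\epsilon$ primes, each at least $n^\epsilon$. Take the tensor product of the matrices from Lemma~\ref{lem.prime} for these primes, with multiplicity, and tensor it with the all-ones matrix of order $\mu/(16\delta)^r$. The nonzero singular values are $\mu u=\sqrt n+O^*(1)$. So we may take $w_1=u^2$ and $j=\prod j_p$.
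\end{proof}

\section{Making room for singletons}
\label{sec.notch}

For Lemma~\ref{lem.singletons}, we need a sparse array over a group of prescribed order whose power is nearly zero at the trivial character and nearly constant elsewhere. We first remove the low frequencies, using an exact identity. We then restore all of them except the trivial one, using functions with only $O^*(\sqrt n)$ terms, for which rounding is affordable.

We write functions on $\Z$ and $\Z^2$ as Laurent polynomials, and we put $\alpha_\ell(z)=(1+z+\cdots+z^{\ell-1})/\ell$. Fix a power of two $R$ with $\log_2R\geq\epsilon^{-2}$.

\begin{lemma}
\label{lem.highpass}
There are an elementary abelian $2$-group $\cA$ of order $P$ and a number $c\geq1$, with $P\geq n^\epsilon$ and $P,c=O^*(1)$, such that the following holds. For every power $\ell\leq n$ of $R$, there is an array $\Phi_\ell(z_1,z_2)$ over $\Z^2\times\cA$, of size a power of two at most $n^{21\epsilon^2}$, with these properties:
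\begin{itemize}
\item At the trivial character of $\cA$, its power is $c\ell^2(1-|\alpha_\ell(z_1)|^2)$.
\item At each other character of $\cA$, its power is independent of $z_1,z_2$ and at most $c\ell^2$.
\item Each nonzero entry is a sign function on $B\times\cA$ for some $\ell\times\ell'$ box $B$ with $\ell'\leq\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
Substitute $z=(1+\mathrm it)/(1-\mathrm it)$ with $t$ real. Then $(1+t^2)^{R-1}(1-|\alpha_R(z)|^2)$ is an even nonnegative polynomial in $\mathbb{Q}[t]$. By Pourchet's theorem~\cite{Po}, every nonnegative polynomial in $\mathbb{Q}[t]$ is a sum of five squares in $\mathbb{Q}[t]$. Split these five polynomials into even and odd parts, multiply the odd parts by $\mathrm i$, and divide by $(1-\mathrm it)^{R-1}$. After clearing denominators, we get an integer $Q\geq4$ and polynomials $b_1,\ldots,b_{10}\in2\Z[z]$ of degree less than $R$ with
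\[
\sum_i|b_i|^2=Q^2R^2(1-|\alpha_R|^2),\qquad z^{R-1}b_i^*=\pm b_i.
\]
Their coefficients are at most $QR$ in absolute value. Write $\ell=R^r$, and for $0\leq j<r$ put $f_{ij}(z)=R^j\alpha_{R^j}(z)\,b_i(z^{R^j})$. Since $\alpha_{R^j}(z)\alpha_R(z^{R^j})=\alpha_{R^{j+1}}(z)$, telescoping gives
\begin{equation}
\label{eq.telescope}
\sum_{i,j}R^{2(r-1-j)}|f_{ij}|^2=Q^2\ell^2(1-|\alpha_\ell|^2).
\end{equation}

Next, we turn the coefficients of $f=f_{ij}$ into sums of signs. Fix a power of two $q\in[QR,2QR]$, and let $q^m$ be the largest power of $q$ dividing $R^j$. Write $t\in[0,R^{j+1})$ as $t_0+t_1q+\cdots+t_{m-1}q^{m-1}+kq^m$, and identify the base-$q$ digits with $\F_q$. Here $k<qR$, and $f(t)$ depends only on $k$. Choose a sign function $s_k$ on $\F_q$ with sum $f(t)$. For $\theta=(\beta,\gamma,\gamma_0,\ldots,\gamma_{qR-1})\in\F_q^\times\times\F_q^{1+qR}$, define a sign function on $[0,R^{j+1})\times\F_q$ by
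\[
f_\theta(t,x)=s_k\big(\beta x+\gamma_k+\varphi_\gamma(t)\big),\qquad
\varphi_\gamma(t)=\gamma t_0+t_0t_1+\cdots+t_{m-2}t_{m-1},
\]
with $\varphi_\gamma=0$ if $m=0$. (Such forms are familiar from complementary sequences~\cite{DJ}.) The number $\Theta$ of parameters $\theta$ depends only on $\epsilon$.

At the trivial character of $\F_q$, every $f_\theta$ reduces to $f$. For a nontrivial character $\psi$ of $\F_q$, orthogonality and induction on $m$ show that the average of $|\sum_{t<q^m}\psi(\varphi_\gamma(t))z^t|^2$ over $\gamma$ is $q^m$. Averaging over the $\gamma_k$ removes the cross terms between different $k$, and averaging over $\beta$ averages over the nontrivial characters. So at every nontrivial character, the average of $|\hat f_\theta|^2$ over $\theta$ is the constant
\begin{equation}
\label{eq.residual}
\frac{q^m}{q-1}\sum_k\sum_{\psi\neq1}|\hat s_k(\psi)|^2\leq2qR^{j+1}.
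\end{equation}

Let $\cA$ be the smallest vector space over $\F_q$ of order $P\geq n^\epsilon$. Choose $10r$ pairwise independent linear forms $\cA\to\F_q$, one for each $f_{ij}$, and pull the functions $f_\theta$ back along the corresponding form. Put $\tau=R^{j+1}-1$. Apply Lemma~\ref{lem.doubling} to the $\Theta$ functions $z^{-\tau/2}f_\theta$, and multiply the result by $z^{\tau/2}$ to get an array $U_{ij}$.

On the unit circle, $z^{-\tau/2}f_{ij}$ is either real or purely imaginary. So at the trivial character of $\cA$, the array $U_{ij}$ reduces to $(P/q)f_{ij}Y_+$ or $(P/q)f_{ij}Y_-$, where $Y_\pm$ are two fixed $\{0,\pm1\}$-matrices with $Y_\pm Y_\pm^\top=\Theta I$. Replace $U_{ij}$ by $U_{ij}\otimes Y_-$ or $Y_+\otimes U_{ij}$, respectively. Now all of these arrays are multiples of $Y_+\otimes Y_-$ at the trivial character of $\cA$, and at most one of them is nonzero at any other character of $\cA$. Hence they commute with each other and with their adjoints.

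Finally, multiply $U_{ij}(z_1)$ by each member of a Golay pair on a square box of side $R^{r-1-j}$, in the variables $z_1^{R^{j+1}}$ and $z_2$. Apply Lemma~\ref{lem.doubling} to the resulting $20r$ arrays. The size is $O_\epsilon(2^{20r})\leq n^{21\epsilon^2}$. With $c=2(\Theta PQ/q)^2$, the claims about the power follow from \eqref{eq.telescope}, \eqref{eq.residual} and $2q\leq Q^2R$. (For $\ell=1$, take the zero array.)
\end{proof}

\begin{lemma}
\label{lem.notch}
There is a power of two $D_0=O^*(1)$, depending only on $n$ and $\epsilon$, with the following property. Let $Z_1,Z_2$ be abelian groups of order $O^*(1)$, let $M\leq n$, put $u=\lfloor\sqrt M\rfloor$, and suppose $\sqrt n\leq w_0\leq n^{-\epsilon}u^2$. Then some array of size $D_0$ over $Z_1\times Z_2\times\Z_M\times\cA$ has power $O^*(1)$ at the trivial character and $w_0+O^*(\sqrt n)$ at all other characters. Each nonzero entry is a sign function on one of the following sets:
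\begin{itemize}
\item $\Sigma\times\cA$, where $\Sigma=(Z_1\times\{0\}\times I)\cup(\{0\}\times Z_2\times uI)$ and $I=\{-3u,\ldots,3u\}$;
\item $\{(0,0)\}\times B\times\cA$, where $|B|\leq w_0$, and $B$ is an interval or a translate of $\{t_1+ut_2:0\leq t_i<\ell_i\}$ with $\ell_1,\ell_2\leq u$.
\end{itemize}
\end{lemma}

\begin{proof}
We add arrays of three kinds.

\medskip\noindent\textit{High frequencies.}
Expand $\lfloor w_0/4c\rfloor=\sum_i\omega_i\ell_i^2$ in the largest base that is a power of $R^2$ and at most $n^\epsilon$. Omitting zero digits, there are $O(1/\epsilon)$ terms, each $\ell_i$ is a power of $R$, and $1\leq\omega_i<n^\epsilon$. In particular, $\omega_i\ell_i\leq u$. Put $W_i=2c\omega_i\ell_i^2$ and $W=\sum_iW_i$, so that $0\leq w_0-2W<4c$. For each $i$, take the two arrays
\[
\Phi_{\ell_i}(z_1,z_2)\otimes\Gamma_{\omega_i}(z_1^{\ell_i}),\qquad(z_1,z_2)=(z,z^u)\text{ or }(z^u,z),
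\]
where $z$ generates $\Z_M$. At the trivial character of $\cA$, their total power is
\begin{equation}
\label{eq.high}
2W-\sum_iW_i\big(|\alpha_{\ell_i}(z)|^2+|\alpha_{\ell_i}(z^u)|^2\big).
\end{equation}
At each nontrivial character $\psi$ of $\cA$, it is a constant $\rho_\psi\leq w_0$.

\medskip\noindent\textit{Nontrivial characters of $\cA$.}
For $\psi\neq1$, put $\omega=\lfloor(w_0-\rho_\psi)/2P^2\rfloor$. The product of the sign function $\psi$ with $\Gamma_\omega(z)$ has power $w_0-\rho_\psi+O^*(1)$ at $\psi$, and it vanishes at the other characters of $\cA$. Bring these arrays to a common size, include a zero array, and arrange them as a $P\times P$ block circulant. This is an array of size $O^*(1)$ whose power is the sum of their powers.

\medskip\noindent\textit{Low frequencies.}
Put $\ell=\max_i\ell_i$, $v=\lfloor M/u\rfloor$, $a_1=\alpha_\ell\alpha_u$ and $a_2=\alpha_\ell\alpha_v$. Since $|a_k|\leq|\alpha_{\ell_i}|$ on the unit circle, the Fej\'er--Riesz theorem gives real polynomials $g_1,g_2$ of degree at most $3u$ with
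\[
|g_k|^2=\sum_iW_i\big(|\alpha_{\ell_i}|^2-|a_k|^2\big).
\]
Let $\pi_k$ be the uniform probability measure on $Z_k$. Consider the five real functions
\begin{gather*}
g_1(z),\qquad g_2(z^u),\qquad\sqrt W(1-\pi_1)a_1(z),\qquad\sqrt W(1-\pi_2)a_2(z^u),\\
\sqrt W\big(\pi_1a_1(z)-\pi_2a_2(z^u)\big).
\end{gather*}
They are supported on $\Sigma$, and each has sum zero. Their powers and \eqref{eq.high} add up to
\[
2W-2W\hat\pi_1\hat\pi_2\operatorname{Re}\big(a_1(z)\overline{a_2(z^u)}\big).
\]
(A similar cross term underlies the twin prime difference sets~\cite{SS}.) If $z^M=1$ and $z\neq1$, then $|a_1(z)a_2(z^u)|\leq|\alpha_{uv}(z)|\leq1/v$, because $0\leq M-uv<u$. So this total is $w_0+O^*(\sqrt n)$ at every nontrivial character of $Z_1\times Z_2\times\Z_M$.

It remains to replace the five functions by sign functions. On the unit circle, $|g_k|$ and $\sqrt W|a_k|$ are at most $\sum_i\sqrt{W_i}\,|\alpha_{\ell_i}|$. The integral of this sum is $O^*(1)$, since $\int|\alpha_{\ell_i}|=O(\ell_i^{-1}\log n)$. Hence the values of all five functions are bounded by a power of two $h=O^*(1)$ that depends only on $n$ and $\epsilon$. Let $f$ be one of them, divided by $h$.

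Any real function on $\Sigma$ can be rounded to even integers with an error $\eta$ satisfying
\begin{equation}
\label{eq.round}
|\eta|\leq2,\qquad\hat\eta=O^*(n^{1/4}),\qquad\Big|\sum\eta\Big|\leq2.
\end{equation}
Indeed, independent unbiased rounding gives the first two bounds, by Hoeffding's inequality and $|\Sigma|=O^*(\sqrt n)$. Reversing $O^*(n^{1/4})$ of the roundings then gives the third.

We round several times and feed each error into the next step, as in noise-shaping quantization~\cite{CG}. Put $\beta=P/8$, and choose $k=O(1/\epsilon)$ with $\beta^{k-1}\geq n$. Let $(\theta_1,\ldots,\theta_k)$ be a unit vector with $\theta_{i+1}=\theta_i/\beta$. Starting from $\eta_0=0$, define even-valued functions
\[
x_i=\theta_if-\beta\eta_{i-1}+\eta_i,
\]
where $\eta_i$ satisfies \eqref{eq.round}. Then $|x_i|\leq P$. The sum $\sum_i\theta_i(\eta_i-\beta\eta_{i-1})$ telescopes to $\theta_k\eta_k$, and so
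\[
\sum_i|\hat x_i|^2=|\hat f|^2+2\theta_k\operatorname{Re}\big(\overline{\hat f}\,\hat\eta_k\big)+\sum_i|\hat\eta_i-\beta\hat\eta_{i-1}|^2=|\hat f|^2+O^*(\sqrt n).
\]
At the trivial character, this sum is $O^*(1)$.

Over each point $g\in\Sigma$, independently choose a uniformly random sign function on $\cA$ with sum $x_i(g)$. The resulting sign function on $\Sigma\times\cA$ reduces to $x_i$ at the trivial character of $\cA$. By Hoeffding's inequality, we can arrange that all of its other Fourier coefficients are $O^*(n^{1/4})$. Apply Lemma~\ref{lem.doubling} to these $5k$ sign functions, and tensor with $H_{h^2}$ to restore the scale.

\medskip
Adding all of the arrays gives the required power and supports. Its size is $(n^{22\epsilon^2})^{O(1/\epsilon)}O^*(1)=O^*(1)$, with a bound that does not involve $Z_1$, $Z_2$, $M$ or $w_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.singletons}]
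Let $\mu$ be the least power of $4$ with $\mu\geq4D_0n^\epsilon$. Define $\nu$ and $D$ by
\[
\nu\equiv-n\bmod2D_0,\quad0\leq\nu<2D_0,\qquad D\equiv n+\nu\bmod\mu,\quad\mu\leq D<2\mu.
\]
Then $2D_0\mid D$. Put $\sigma=D-\nu$, $Z=\Z_{16\mu^4}$ and $s=|Z|^2P$. Since $\mu\mid n-\sigma$, we can solve \eqref{eq.parameters} with $w=s^2M$ and $0\leq y<\mu s^2$. Let $G=Z^2\times\Z_M\times\cA$, which has order $sM$. We index the ordinary cells by $G\times\{1,\ldots,\mu\}\times\{1,\ldots,s\}$. The class of a cell is its $Z^2$-coordinate modulo $4$, and $X_0=G\times\{1,\ldots,\nu\}\times\{1,\ldots,s\}$.

Let $\Delta\subseteq G$ be the set where at least one $Z$-coordinate is divisible by $4$. We must cover the pairs of cells whose $G$-coordinates differ by an element of $\Delta$. List the tensor products of a row of $H_s$ with a member of $E$ as $t_1,\ldots,t_N$, where $N=7\mu s/16$. The slots at our disposal span the orthogonal sum of the spaces $\R^G\otimes\R^\mu\otimes t_i$, and $|\Delta|=NM/\mu$.

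\medskip\noindent\textit{The spaces with $i\leq D$.}
Apply Lemma~\ref{lem.notch} with $Z_1=\Z_\mu\times Z$, $Z_2=Z$ and $w_0=M/\mu^2$. Regard the result as an array of size $\mu D_0$ over $G$, and take a direct sum of $D/2D_0$ copies. This has size $m=\mu D/2$. For $1\leq a,b\leq m$, translate its $(a,b)$ entry by $(\tau,\tau)\in Z^2$, where $\tau=4(a+mb)$. This only permutes rows and columns. Call the new array $U$, and put $F=U\oplus U^*$.

The shifts $\pm\tau$ are distinct multiples of $4$, and none is $0$ or $|Z|/2$. So the supports of the entries of $F$ lie in $\Delta$, and their union is symmetric. Any two of them share only $O(P)$ points, since $|I\cap uI|=O(1)$. By Parseval's identity, their union has $DM/\mu+O^*(\sqrt n)$ elements.

The indices of $F$ are pairs $(i,a)$ with $1\leq i\leq D$ and $a\in\Z_\mu$. The trivial character gives one vector for each $i$, namely the indicator of $G\times\{i\}\times\Z_\mu$. Both $F$ and $F^\top$ preserve the span of these $D$ vectors and have norm $O^*(1)$ on it. The other singular values are $\sqrt{w_0}+O^*(1)$.

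Assign the sign vector $v_{ia}=\pm h_a\otimes t_i$ to the index $(i,a)$, and replace each value $F(g)$ by
\[
\sum_{i,a,i',a'}F(g)_{(i,a),(i',a')}\,v_{ia}v_{i'a'}^\top.
\]
This multiplies the singular values by $\mu^2s$, and $\mu^2s\sqrt{w_0}=\mu\sqrt w$. The $D$ exceptional vectors become $\mathbf1_G\otimes(\sum_a\pm h_a)\otimes t_i$, and the signs are still ours to choose.

For $i\leq\nu$, take the signs from the $i$th column of $H_\mu$, so that $\sum_a\pm h_a=\mu e_i$. The exceptional vector is then a multiple of a sign vector $\xi_i$ on the $w$ cells with middle coordinate $i$. Let $\zeta_i$ be the $i$th slot at $\infty_0$. For $i>\nu$, take the signs from a tensor power of $(1,1,1,-1)$, so that $\sum_a\pm h_a$ has entries $\pm\sqrt\mu$. The exceptional vector is then a multiple of a sign vector $\xi_i$ on all ordinary cells. Let the corresponding $\zeta_i$ be the slots of the $\sigma$ singletons.

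In both cases, $\|\xi_i\|\|\zeta_i\|=\mu\sqrt w$. Adding $\sum_i(\xi_i\zeta_i^\top+\zeta_i\xi_i^\top)$ to our matrix therefore makes it a piece. It covers the singletons, the required positions at $\infty_0$, and the pairs of cells whose difference lies in the support of $F$.

\medskip\noindent\textit{The spaces with $i>D$.}
Let $\Omega=\Delta\setminus\operatorname{supp}F$. Over a point of $Z^2$, each nonempty fiber of $\Omega$ has the form $B\times\cA$ with $|B|\geq M/2$. Writing $\Z_M$ in rows of length $u$ shows that $B$ is a disjoint union of $O(1)$ rectangles, that is, direct sums of two progressions. Select one fiber from each pair of opposite fibers. From each of the four fibers that are their own opposites, which $F$ does not meet, select $\{t:0<t<M/2\}\times\cA$. The selected set and its negative are disjoint, and they make up all but $O(P)$ points of $\Omega$.

List the selected cosets of $\cA$ by fiber, then by rectangle, then line by line. Cut this list into $N-D$ segments, each containing $M/2\mu+O^*(\sqrt n)$ points. A segment meets at most two fibers, so it is a union of $O(1)$ rectangles times $\cA$. By Lemma~\ref{lem.rules}, its union $\Omega_i$ with its negative is flat, for $D<i\leq N$. Let $U_i$ be an array of size $\mu$ on $\Omega_i$ as in Lemma~\ref{lem.rules}(iv). The nonzero singular values of $U_i\otimes t_it_i^\top$ are
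\[
\mu s\sqrt{\mu|\Omega_i|}=\mu\sqrt w+O^*(1).
\]
These pieces cover the remaining differences in $\Delta$ and use the remaining spaces. Their sum with the previous piece is the desired piece.
\end{proof}

\section{Lower bound}
\label{sec.lower}

The following theorem completes the proof of Theorem~\ref{thm.main}. It uses the classical congruences for inner products of sign vectors, applied to the whole Gram matrix.

\begin{theorem}
\label{thm.lower}
We have
\[
\kappa(n)^2\geq1+\frac{2\sqrt{3n}-4}{n}\quad\text{for odd $n$},\qquad
\kappa(n)^2\geq1+\frac{2\sqrt{2n-4}}{n}\quad\text{for $n\equiv2\bmod4$}.
\]
\end{theorem}

\begin{proof}
Let $A$ be an invertible sign matrix of order $n$. The matrix $B=A^\top A-nI$ has zero diagonal, so its extreme eigenvalues are $a$ and $-b$ with $a,b\geq0$. Put $s=a+b$. Then $\kappa(A)^2=(n+a)/(n-b)\geq1+s/n$. Since $(aI-B)(bI+B)$ is positive semidefinite,
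\[
\operatorname{tr}(B^2)\leq nab\leq ns^2/4.
\]
If the numbers of negative entries in two columns have the same parity, then their inner product is congruent to $n$ modulo $4$.

Suppose $n\equiv2\bmod4$. At least $n^2/2-n$ ordered pairs of distinct columns have the same parity, and each contributes at least $4$ to $\operatorname{tr}(B^2)$. Hence $s^2\geq8n-16$.

Suppose $n$ is odd. By negating columns, we may assume that they all have the same parity. For one of the matrices $\pm B$, every off-diagonal entry $x$ is then $1\bmod4$, so that $(x-1)(x+3)\geq0$. Summing gives
\[
\operatorname{tr}(B^2)\geq3n(n-1)-2|\mathbf1^\top B\mathbf1|\geq3n(n-1)-2ns.
\]
Hence $(s+4)^2\geq12n$.
\end{proof}

\section{Discussion}
\label{sec.discussion}

Theorem~\ref{thm.main} fixes the exponent but leaves a subpolynomial factor undetermined. Our construction loses powers of $n^\epsilon$ in the sizes of the arrays, in the sieve, and in the sparse changes, and we have not made these losses explicit.

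\begin{problem}
Is $\kappa(n)=1+O(n^{-1/2})$?
\end{problem}

The constants in Theorem~\ref{thm.lower} may be the true ones. As a small piece of evidence, the matrix of order $26$ tabulated in the arXiv version of~\cite{AJM} satisfies $\kappa(A)^2=(n+\sqrt{2n})/(n-\sqrt{2n})$ exactly.

\begin{problem}
Does $\sqrt n\,(\kappa(n)-1)$ tend to $\sqrt3$ along odd $n$, and to $\sqrt2$ along $n\equiv2\bmod4$?
\end{problem}

\end{document}
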